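\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Counterexamples to $P=W$]{Counterexamples to $P=W$ for singular character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $\ge 2$, we construct a smooth projective variety such that $P=W$ fails on an equidimensional connected component of its character variety which consists of irreducible local systems. For the untwisted rank $r$ character variety of a curve of genus $g$, we show that the $P=W$ conjecture for singular cohomology is false whenever $g,r\ge 2$ and $(g,r)\neq(2,2)$. It is known to hold in the other cases. For varieties with virtually solvable fundamental group, we prove $P=W$ in intersection cohomology.
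\end{abstract}
\maketitle

\section{Introduction}
By \cite{MS24} and \cite{HMMS22}, the weight filtration on the cohomology of a smooth twisted $GL_r$-character variety of a curve corresponds, under non-abelian Hodge theory, to the perverse filtration of the Hitchin map. This is the $P=W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM12}. The twist ensures that all the representations considered are irreducible. Both filtrations, however, are defined for the character variety of any smooth complex projective variety, which leads to two questions.

The first is whether $P=W$ persists in higher dimension. Bolognese, K\"uronya and Ulirsch proved it for abelian varieties \cite{BKU23}, and varieties with nilpotent fundamental group are studied in \cite{BFG+26}. The second is whether it persists for the untwisted, singular, character variety of a curve. This conjecture, and its variant in intersection cohomology proposed in \cite{dCM20}, were proven by Felisetti and Mauri in genus $1$, and in genus $2$ and rank $2$ \cite{FM22}. In rank $2$ and large genus, Mauri showed that cohomology no longer injects into intersection cohomology \cite{Mau23}.

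We answer both questions. Our results are the following.
\begin{itemize}
\item[i)] In every dimension $\ge 2$, there is a smooth projective variety such that $P=W$ fails on an equidimensional connected component which consists of irreducible local systems of rank $2$. More generally, we attach such components, of higher rank, to flag complexes, and determine exactly when $P=W$ holds on them (Theorem~\ref{thm:flag}). The failure cannot be repaired by renumbering the filtrations (Remark~\ref{rmk:ex}).
\item[ii)] For the untwisted $GL_r$-character variety of a curve of genus $g$, $P=W$ holds in singular cohomology if and only if $g\le 1$, or $r=1$, or $(g,r)=(2,2)$ (Theorem~\ref{thm:curve}). By \cite{BS23}, these are the cases in which a projective symplectic resolution exists.
\item[iii)] If the fundamental group is virtually solvable, $P=W$ holds for the intersection cohomology of every irreducible component (Proposition~\ref{prop:ih}).
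\end{itemize}
We do not decide the intersection cohomology version in general.

For (i) we deform an irreducible representation of a finite group $G$ as a representation of a semi-direct product $\Lambda\rtimes G$, and we realize this group by Serre's construction. This method is due to Lubotzky and Magid \cite[(2.10.4)]{LM85} for groups, and to de Jong, Esnault and Groechenig \cite{dJEG22} for varieties. They use it to produce non-reduced isolated points. The application of Clifford theory in (iii) is also taken from there. For (ii) we use the compact character variety of a free group, onto which the complex one retracts by Florentino and Lawton \cite{FL09}. We show that this cycle cannot be moved off the locus of abelian representations, although its weight predicts that it can.

\section{The two filtrations}\label{sec:filt}

Cohomology has rational coefficients. Let $X$ be a smooth connected complex projective variety. We write $M_B(X,r)$ for the reduced affine variety of semi-simple rank $r$ representations of $\pi_1(X)$. By \cite{Sim92}, \cite{Sim94}, it is homeomorphic to the moduli space of polystable rank $r$ Higgs bundles with vanishing rational Chern classes, on which the Hitchin map is a proper morphism. We identify the two spaces and denote the Hitchin map by
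\[ h: M_B(X,r)\to \A=\bigoplus_{i=1}^r H^0(X,{\rm Sym}^i\Omega^1_X). \]
The correspondence respects sums, tensor products, pull-backs and finite \'etale direct images. In rank $1$, the Higgs field of a character $\chi$ is the image of $\log|\chi|$ under a functorial $\R$-linear isomorphism $H^1(X,\R)\cong H^0(X,\Omega^1_X)$.

Let $M$ be a connected component and let $a=\dim h(M)$. We denote by $W$ the weight filtration of $H^*(M)$ for the algebraic structure of $M_B(X,r)$, and set
\[ P_kH^j(M)={\rm Im}\big(H^j(\A,{}^p\tau_{\le k+a}Rh_*\Q_M)\to H^j(M)\big). \]
We say that \emph{$P=W$ holds on $M$} if $P_k=W_{2k}=W_{2k+1}$ for all $k\in\Z$. The \emph{perversity}, resp.\ \emph{weight}, of a non-zero class is the index of the first step of $P$, resp.\ $W$, which contains it. Finite direct images are exact for the perverse $t$-structure. So if $h=q\circ\theta$, with $q$ a finite morphism and $R\theta_*\Q_M$ constructible, we may compute $P$ with $\theta$ in place of $h$.

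\begin{lem}\label{lem:supp}
Let $B\subset\A$ be a closed subvariety of dimension $a-c$. A class in $H^j(M)$ which vanishes on $M\setminus h^{-1}(B)$ lies in $P_{j-c}$.
\end{lem}
\begin{proof}
Let $\iota$ be the inclusion of $B$. The class lifts to
\[ H^j(B,\iota^!Rh_*\Q)=H^j(B,\tau_{\le j}\iota^!Rh_*\Q). \]
The complex $\iota_*\tau_{\le j}\iota^!Rh_*\Q$ lies in ${}^pD^{\le j+a-c}$, so its map to $Rh_*\Q$ factors through ${}^p\tau_{\le j+a-c}Rh_*\Q$.
\end{proof}

\section{Components consisting of irreducible local systems}\label{sec:flag}

We fix an integer $b\ge1$ and a flag complex $K$ with vertex set $I=\{1,\ldots,m\}$. Thus a subset $\sigma\subset I$, possibly empty, is a face when all of its two-element subsets are faces. Let $n$ be the largest cardinality of a face. The link of a maximal face has $\tilde H^{-1}=\Q$.

We choose a finite irreducible group $G\subset GL(V)$ and involutions $s_i\in GL(V)$, $i\in I$, such that
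\begin{itemize}
\item[$(\star)$] $\gamma s_i\gamma^{-1}=\epsilon_i(\gamma)s_i$ for $\gamma\in G$, where the $\epsilon_i:G\to\{\pm1\}$ are distinct non-trivial characters;
\item[$(\star\star)$] $s_i$ and $s_l$ commute if and only if $\{i,l\}\in K$.
\end{itemize}
Such data exist. Let $\mathsf x,\mathsf z$ be anticommuting involutions of $\C^2$, and let $\mathsf x_i,\mathsf z_i$ be their copies acting on the $i$-th factor of $V=(\C^2)^{\otimes m}$. We may take
\[ G=\langle \mathsf x_i,\mathsf z_i\ ;\ i\in I\rangle,\qquad s_i=\mathsf x_i\prod_{l<i,\ \{l,i\}\notin K}\mathsf z_l. \]
If $K$ consists of two points, we may take instead $V=\C^2$, $s_1=\mathsf x$, $s_2=\mathsf z$, and for $G$ the quaternion group generated by $\sqrt{-1}\,\mathsf x$ and $\sqrt{-1}\,\mathsf z$. We set $r=\dim V$ and
\[ \Gamma=\Lambda\rtimes G,\qquad \Lambda=\bigoplus_{i\in I}\Lambda_i, \]
where $G$ acts on $\Lambda_i=\Z^{2b}$ through $\epsilon_i$.

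Let $A$ be an abelian variety of dimension $b$, and let $G$ act on $A^I$ through the $\epsilon_i$. By \cite[Prop.~15]{Ser58}, $G$ acts freely on some simply connected smooth projective variety $Q$. As in \cite[Section~3]{dJEG22}, the smooth projective variety $(A^I\times Q)/G$ has fundamental group $\Gamma$. Hyperplane sections and products with projective spaces yield such varieties in every dimension $\ge2$. In this section, $X$ is any smooth projective variety with $\pi_1(X)=\Gamma$.

Let $T={\rm Hom}(\Z^{2b},\C^*)$, and let $F\subset T$ be its $2$-torsion subgroup. We define
\[ M_\sigma=T^\sigma\times F^{I\setminus\sigma},\qquad M_K=\bigcup_{\sigma\in K}M_\sigma\subset T^I. \]

\begin{lem}\label{lem:comp}
The representations whose restriction to $G$ is isomorphic to $V$ form a connected component of $M_B(X,r)$, which is isomorphic to $M_K$. All of them are irreducible.
\end{lem}
\begin{proof}
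The locus is open and closed because $G$ is finite. As $V$ is irreducible, its points are irreducible, and they correspond bijectively to the extensions $\rho:\Gamma\to GL(V)$ of the action of $G$.

By Schur's lemma and $(\star)$, the commutant of ${\rm Ker}(\epsilon_i)$ is spanned by $1$ and $s_i$. It contains $\rho(\Lambda_i)$. An element of $G$ outside of ${\rm Ker}(\epsilon_i)$ inverts $\Lambda_i$ and changes the sign of $s_i$. So the $G$-equivariant homomorphisms $\Lambda_i\to GL(V)$ are exactly those of the form
\begin{equation}\label{eq:rho}
\rho(\lambda)=x_i(\lambda)\frac{1+s_i}{2}+x_i(\lambda)^{-1}\frac{1-s_i}{2},\qquad x_i\in T.
\end{equation}
The image is scalar if and only if $x_i\in F$. By $(\star\star)$, the groups $\rho(\Lambda_i)$ commute with one another if and only if $\{i\ ;\ x_i\notin F\}$ is a face, that is, $x=(x_i)\in M_K$.

This gives a bijective morphism from $M_K$ onto the locus. Its inverse is given by $x_i(\lambda)=\frac1r{\rm Tr}(\rho(\lambda)(1+s_i))$. It is regular, since $s_i$ is a linear combination of elements of $G$. Finally $M_K$ is connected: each point can be joined to $F^I$, and from there the coordinates can be moved to $1$ one at a time.
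\end{proof}

We now compute the Hitchin map. Let $Y\to X$ be the $G$-cover with fundamental group $\Lambda$. Then $H^0(Y,\Omega^1_Y)=\bigoplus_i U_i$, where the $\epsilon_i$-eigenspace $U_i$ has dimension $b$. The rank $1$ correspondence identifies the $i$-th factor $T$ with $S\times U_i$, where $S=(S^1)^{2b}\supset F$. Projecting, we obtain
\[ \theta=(\theta_i):M_K\to U_K=\bigcup_{\sigma\in K}U_\sigma,\qquad U_\sigma=\bigoplus_{i\in\sigma}U_i. \]
By \eqref{eq:rho}, $\rho|_\Lambda$ is a sum of characters whose Higgs fields are the eigenvalues $\sum\pm\theta_i$ of $\sum\theta_is_i$. Thus $h=q\circ\theta$, where $q:U_K\to\A$ is given by the characteristic polynomial of $\sum\theta_is_i$. The components of $q$ are homogeneous of positive degree and $q^{-1}(0)=\{0\}$. So $q$ is finite and $a=bn$.

Recall from \cite{Rei76} that $K$ is Cohen--Macaulay over $\Q$ if and only if $\tilde H^{l-1}(\lk\sigma)=0$ for all $\sigma\in K$ and all $l\neq n-|\sigma|$.

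\begin{thm}\label{thm:flag}
$P=W$ holds on $M_K$ if and only if either $K$ is a simplex, or $b=1$ and $K$ is Cohen--Macaulay over $\Q$.
\end{thm}
\begin{proof}
We use the standard resolution of an arrangement by chains of its strata,
\begin{equation}\label{eq:res}
0\to\Q_{M_K}\to\bigoplus_{\sigma_0}\Q_{M_{\sigma_0}}\to\bigoplus_{\sigma_0\subsetneq\sigma_1}\Q_{M_{\sigma_0}}\to\bigoplus_{\sigma_0\subsetneq\sigma_1\subsetneq\sigma_2}\Q_{M_{\sigma_0}}\to\cdots.
\end{equation}
It is exact at $x$, because the poset of the faces $\sigma$ with $x\in M_\sigma$ has a smallest element. We filter the resolution by $|\sigma_0|$. The chains starting with $\sigma$ contribute $\Q_{M_\sigma}\otimes C_\sigma$ to the graded complex. Here $C_\sigma$ is the augmented cochain complex of the barycentric subdivision of $\lk\sigma$, placed so that $H^l(C_\sigma)=\tilde H^{l-1}(\lk\sigma)$. As $M_\sigma\to U_\sigma$ is a trivial bundle, $\sK=R\theta_*\Q_{M_K}$ is a successive extension of the complexes $R\Gamma(M_\sigma,\Q)\otimes C_\sigma\otimes\Q_{U_\sigma}$.

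Let $\psi_i$ be the map which raises the $S$-component of $x_i$ to the third power. The $\psi_i$ and the translations by $F^I$ commute with one another, and they preserve $\theta$ and each $M_\sigma$. So they act on the filtered complex $\sK$. As for multiplication by an integer on an abelian scheme, we obtain a decomposition into generalized eigenspaces
\[ \sK=\bigoplus_{d,\eta}\sK_{d,\eta}. \]
Here $d\in\{0,\ldots,2b\}^I$, the eigenvalue of $\psi_i$ is $3^{d_i}$, and $F^I$ acts through the character $\eta=(\eta_i)$. Writing $|d|=\sum d_i$, we see that $\sK_{d,\eta}$ is a successive extension of the complexes
\begin{equation}\label{eq:pieces}
\bigoplus_l H^{|d|}(M_\sigma)_{d,\eta}\otimes\tilde H^{l-1}(\lk\sigma)\otimes\Q_{U_\sigma}[-|d|-l],\qquad\sigma\in K.
\end{equation}
The summand with index $l$ lies in perverse degree $a+|d|+l-b(n-|\sigma|)$.

\begin{claim}\label{claim:W}
We have $W_{2k}=W_{2k+1}=\bigoplus_{|d|\le k,\ \eta}H^*(U_K,\sK_{d,\eta})$.
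\end{claim}
\begin{proof}
Rescaling the $U_i$ shows that $\psi=\prod\psi_i$ is homotopic to the algebraic endomorphism $x\mapsto x^3$ of $M_K$. The spectral sequence of \eqref{eq:res} is one of mixed Hodge structures \cite{Del74}, on which this endomorphism acts. Its initial terms are sums of groups $H^k(M_\sigma)$. Such a group is pure of weight $2k$, and $\psi$ acts on it by $3^k$. Hence $H^*(M_K)$ has no odd weights, $\psi$ preserves $W$, and its only eigenvalue on ${\rm gr}^W_{2k}$ is $3^k$.
\end{proof}

Consider the condition
\begin{equation}\label{eq:cond}
\tilde H^{l-1}(\lk\sigma)\neq0\ \Longrightarrow\ l=b(n-|\sigma|)\qquad\text{for all }\sigma\in K\text{ and all }l.
\end{equation}
If it holds, $\sK_{d,\eta}$ is concentrated in perverse degree $a+|d|$, and $P=W$ follows from Claim~\ref{claim:W}.

Conversely, fix $\sigma\in K$. Choose $d$ with $d_i\neq0$ exactly for $i\in\sigma$, and $\eta$ with $\eta_i\neq1$ exactly for $i\notin\sigma$. If $H^*(M_\tau)_{d,\eta}\neq0$, then $d_i\neq0$ forces $i\in\tau$, while $\eta_i\neq1$ forces $i\notin\tau$. So this group is non-zero precisely for $\tau=\sigma$, and $\sK_{d,\eta}$ is the single complex \eqref{eq:pieces}. Therefore, whenever $\tilde H^{l-1}(\lk\sigma)\neq0$, there is a class of
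\begin{equation}\label{eq:class}
\text{degree }|d|+l,\qquad\text{weight }2|d|,\qquad\text{perversity }|d|+l-b(n-|\sigma|).
\end{equation}
This shows that $P=W$ implies \eqref{eq:cond}.

For $b=1$, \eqref{eq:cond} is the Cohen--Macaulay condition. A simplex satisfies \eqref{eq:cond} for every $b$. If $K$ is not a simplex, let $\sigma$ be maximal among the intersections of two distinct maximal faces. Its link is a disjoint union of at least two simplices. Then \eqref{eq:cond} with $l=1$ forces $b=1$.
\end{proof}

\begin{rmk}\label{rmk:ex}
We take $b=2$. If $K$ consists of two points, then $M_K=(T\times F)\cup(F\times T)$ has pure dimension $4$, and we can take $r=2$. By \eqref{eq:class}, $H^1(M_K)$ contains a class of weight $0$ and perversity $-1$. This is the first assertion of (i).

Next, let $K$ be the join of an edge and a $4$-cycle, with a tetrahedron attached at one vertex. All maximal faces have four elements, so $M_K$ is again equidimensional. The attaching vertex, with $|d|=3$ and $l=1$, gives a class in $H^4$ of weight $6$ and perversity $-2$. The edge, with $|d|=2$ and $l=2$, gives a class in $H^4$ of weight $4$ and perversity $0$. So neither of $P_{-2}H^4$ and $W_4H^4$ contains the other.
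\end{rmk}

\section{The case of curves}\label{sec:curve}

Let $C$ be a smooth projective curve of genus $g$, and let $M=M_B(C,r)$. Up to Theorem~\ref{thm:curve} we assume $g,r\ge2$ and $(g,r)\neq(2,2)$. The variety $M$ is irreducible and normal \cite[Theorem~11.1]{Sim94}, and $h(M)=\A$ has dimension $r^2(g-1)+1$. Let $M^{\rm ab}\subset M$ be the closed locus of the sums of $r$ characters. Then $h(M^{\rm ab})$ is a closed subvariety of dimension $rg$, so of codimension
\[ c=(r-1)\big(r(g-1)-1\big). \]

We set $e=2$ if $r\ge3$, and $e=3$ if $r=2$. Thus $e\le g$ and $(e-1)(r-1)\ge2$. We also set
\[ j=(e-1)r^2+1,\qquad\delta=(e-1)\binom r2. \]
For $r\ge3$ we have $c\ge(r-1)^2>\binom r2$, and for $r=2$ we have $c=2g-3>2$. In both cases
\begin{equation}\label{eq:ineq}
c>\delta.
\end{equation}

Let $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ be the standard generators of $\pi_1(C)$. Killing all of them except $\alpha_1,\ldots,\alpha_e$ defines a free quotient, and hence inclusions
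\[ \Xi=U(r)^e/PU(r)\ \subset\ N=GL_r^e\git PGL_r\ \subset\ M. \]
The compact space $\Xi$ has real dimension $j$. The unitary tuples which preserve a subspace of dimension $s$, for $0<s<r$, have codimension at least $2(e-1)s(r-s)\ge4$ in $U(r)^e$. Their image in $\Xi$ has dimension at most $(e-1)(s^2+(r-s)^2)+2\le j-3$. So the irreducible locus $\Xi^{\rm irr}$ is a connected manifold, and $H^j(\Xi)=H^j_c(\Xi^{\rm irr})$.

We use the following theorem of Kempf--Ness, Neeman and Schwarz, see \cite{Sch89}. Let a reductive group $H$ act linearly on a hermitian space, with a maximal compact subgroup $H_c$ acting unitarily. Let $R$ be a closed invariant subvariety, and let $R_0\subset R$ be the zero set of the moment map. Then $R_0$ is an $H_c$-equivariant deformation retract of $R$, and $R_0/H_c\to R\git H$ is a homeomorphism.

\begin{lem}\label{lem:weight}
The restriction $H^j(N)\to H^j(\Xi)$ is an isomorphism, and $H^j(N)\cong\Q(\delta-j)$ as a mixed Hodge structure.
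\end{lem}
\begin{proof}
We embed $R=GL_r^e$ in a space of matrices by means of the $e$ matrices and their inverses. Then $R_0$ is defined by $\sum[B,B^*]=0$, where $B$ runs through these $2e$ matrices. It contains $U(r)^e$. Let $Z\subset R$ be the subvariety of reducible tuples, and let $Z'\subset Z$ consist of the tuples which commute with a non-scalar unitary matrix. For a point of $R_0$, the orthogonal complement of an invariant subspace is invariant, as one sees by taking the trace of $\sum[B,B^*]$ against the orthogonal projector. Thus $Z_0=Z'\cap R_0$.

Every $PU(r)$-equivariant homotopy preserves $Z'$. So $(R,Z')$ retracts equivariantly onto $(R_0,Z_0)$. By polar decomposition, as in \cite{FL09}, it also retracts onto $(U(r)^e,Z\cap U(r)^e)$. Moreover $Z$ retracts onto $Z_0$. We conclude that $\Xi\to N$ is a homotopy equivalence, and that the cohomology of $(R,Z)$, equivariant or not, and that of $(N,Z\git PGL_r)$ can be computed with unitary tuples. Since $PU(r)$ acts freely on the irreducible ones, we get
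\[ H^*_{PGL_r}(R,Z)\xleftarrow{\ \cong\ }H^*(N,Z\git PGL_r)\cong H^*_c(\Xi^{\rm irr}). \]
These groups vanish in degrees $>j$. In degree $j$ they are isomorphic to $H^j(N)$ as mixed Hodge structures.

We now replace $PGL_r$ by a maximal torus. By Leray--Hirsch this tensors the equivariant cohomology with that of the flag variety. So the top degree goes up by $r(r-1)$, and the top group is twisted by $\Q(-\binom r2)$. We then remove the $r-1$ factors of the torus one by one. By the Gysin sequence, each step raises the top degree by $1$ and twists the top group by $\Q(-1)$. Hence
\[ H^j(N)\otimes\Q\big(1-\tbinom{r+1}2\big)\cong H^{er^2}(R,Z)=H^{er^2}(R)=\Q\big(-e\tbinom{r+1}2\big). \]
The first equality holds because $Z\cap U(r)^e$ has codimension $\ge2$ in $U(r)^e$. It remains to note that $(e-1)\binom{r+1}2+1=j-\delta$.
\end{proof}

\begin{prop}\label{prop:class}
There is a class $v\in H^j(M)$ which vanishes on $M\setminus M^{\rm ab}$ and does not vanish on $\Xi$.
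\end{prop}
\begin{proof}
Let $D\subset PU(r)$ be the diagonal torus. It acts by conjugation on the space $E$ of tuples of complex $r\times r$ matrices with zero diagonal, indexed by the $2g-1$ generators other than $\alpha_1$. Let $L\subset E$ be the real subspace where the matrices indexed by $\alpha_2,\ldots,\alpha_e$ are skew-hermitian and the others are zero. The cone $L/D$ has dimension $j-er$.

\begin{claim}\label{claim:cone}
The restriction $H^{j-er}_c(E/D)\to H^{j-er}_c(L/D)$ is surjective.
\end{claim}
\begin{proof}
We write $E=\bigoplus_{i=2}^rE_i$, where $E_i$ collects the entries in the positions $(l,i)$ and $(i,l)$ with $l<i$. Likewise $L=\bigoplus L_i$. The torus $D$ acts freely on $E^\circ=\prod(E_i\setminus0)$. Setting $L^\circ=L\cap E^\circ$, we have
\[ E^\circ/D=\R_{>0}^{r-1}\times B_E,\qquad L^\circ/D=\R_{>0}^{r-1}\times B_L, \]
where $B_E\supset B_L$ are the quotients by $D$ of the products of the unit spheres.

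The entries above the diagonal make $L_i$ a complex vector space, on which ${\rm diag}(1,z_2,\ldots,z_r)$ acts with the weights $z_l/z_i$, $l<i$, where $z_1=1$. So $B_L$ is a tower of complex projective bundles, whose tautological line bundles are associated with characters of $D$. These extend to $B_E$, and their Chern classes generate $H^*(B_L)$. Thus $H^*_c(E^\circ/D)\to H^*_c(L^\circ/D)$ is surjective. The complement of $L^\circ/D$ in $L/D$ has smaller dimension, so $H^*_c(L^\circ/D)\to H^*_c(L/D)$ is surjective in the top degree. The composite factors through $H^*_c(E/D)$.
\end{proof}

We fix a diagonal unitary matrix $t$ with distinct entries $t_1,\ldots,t_r$, and small disjoint open sectors of $\C^*$ around the $t_i$. If $\rho(\alpha_1)$ has an eigenvalue in each sector, we write $\rho$ in an eigenbasis ordered accordingly. The resulting matrices are unique up to conjugation by $D_\C$. Let $O\subset M$ be the open set of those $\rho$ for which, in addition, the diagonal entries of $\rho(\alpha_2),\ldots,\rho(\alpha_e)$ have positive real part. We define a continuous map
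\[ \Psi:O\to\R^{er}\times E/D. \]
Its first component lists the arguments of the diagonal entries of
\[ t^{-1}\rho(\alpha_1),\ \rho(\alpha_2),\ \ldots,\ \rho(\alpha_e). \]
Its second component is the point of $E\git D_\C=E_0/D\subset E/D$ given by the off-diagonal parts of the matrices of the generators other than $\alpha_1$.

If the second component vanishes, then every product of off-diagonal entries along an oriented cycle of indices is zero. So $\rho$ is triangular after a permutation of the basis, and being semi-simple it is a sum of characters. Thus $\Sigma=\Psi^{-1}(0)$ consists of the sums of $r$ characters with prescribed arguments on $\alpha_1,\ldots,\alpha_e$. It is closed in $M$ and contained in $M^{\rm ab}$. By excision we obtain
\[ H^j_{\{0\}}(\R^{er}\times E/D)\xrightarrow{\ \Psi^*\ }H^j_\Sigma(O)=H^j_\Sigma(M)\to H^j(M). \]
The classes in the image vanish on $M\setminus M^{\rm ab}$. By Lemma~\ref{lem:weight}, $H^j(\Xi)\neq0$, so it suffices to show that this image surjects onto $H^j(\Xi)$.

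The set $\Xi\cap\Sigma$ is the single point $\xi=(t,1,\ldots,1)$. We view $\R^r$ as the space of diagonal skew-hermitian matrices. Then
\[ (y_1,\ldots,y_e;X_2,\ldots,X_e)\mapsto\big(t\exp y_1,\ \exp(y_2+X_2),\ \ldots,\ \exp(y_e+X_e)\big) \]
identifies a neighborhood of $0$ in $\R^{er}\times L/D$ with a neighborhood of $\xi$ in $\Xi$. The $i$-th row and the $i$-th column of a unitary matrix have the same norm, so the off-diagonal parts of a unitary tuple already lie in $E_0$. In this chart, $\Psi|_\Xi$ is therefore induced by a smooth $D$-equivariant germ $\R^{er}\oplus L\to\R^{er}\oplus E$ whose derivative at $0$ is the inclusion. Near $0$, the linear homotopy between this germ and its derivative vanishes only at $0$. Hence
\[ (\Psi|_\Xi)^*:H^j_{\{0\}}(\R^{er}\times E/D)\to H^j_{\{\xi\}}(\Xi)=H^j_{\{0\}}(\R^{er}\times L/D) \]
is the restriction map. On a cone, cohomology with support in the vertex equals cohomology with compact support. So this map is surjective by Claim~\ref{claim:cone}.

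Finally, $H^j(\Xi)=H^j_c(\Xi^{\rm irr})$ is generated by a class supported in any given ball of $\Xi^{\rm irr}$. Choosing this ball in a conical neighborhood of $\xi$, we see that $H^j_{\{\xi\}}(\Xi)\to H^j(\Xi)$ is surjective.
\end{proof}

\begin{thm}\label{thm:curve}
$P=W$ holds on $M_B(C,r)$ if and only if $g\le1$, or $r=1$, or $(g,r)=(2,2)$.
\end{thm}
\begin{proof}
The cases $g=0$ and $r=1$ are immediate. The cases $g=1$ and $(g,r)=(2,2)$ are the main theorem of \cite{FM22}. In all other cases, take $v$ as in Proposition~\ref{prop:class}. It vanishes over the complement of $h(M^{\rm ab})$, so $v\in P_{j-c}$ by Lemma~\ref{lem:supp}. By Lemma~\ref{lem:weight}, its restriction to $N$ is a non-zero element of a pure Hodge structure of weight $2(j-\delta)$. By \eqref{eq:ineq} this weight exceeds $2(j-c)$. Thus $v\notin W_{2(j-c)}$.
\end{proof}

\begin{rmk}
The variety $C\times\mathbb P^k$ has the same character variety and the same Hitchin map as $C$. So in every dimension $P=W$ can also fail on a normal irreducible character variety.
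\end{rmk}

\section{Intersection cohomology}\label{sec:ih}

Let $X$ be any smooth connected projective variety, and let $Z$ be an irreducible component of $M_B(X,r)$. Its intersection complex $IC_Z$, normalized to be $\Q$ in degree $0$ on the smooth locus, depends only on the topological space $Z$ \cite{GM83}. We define $P$ on $IH^*(Z)$ as in Section~\ref{sec:filt}, with $IC_Z$ in place of $\Q_M$ and with $a=\dim h(Z)$.

\begin{prop}\label{prop:ih}
If all points of $Z$ have virtually abelian monodromy, then $P=W$ holds on $IH^*(Z)$. This applies to every irreducible component when $\pi_1(X)$ is virtually solvable.
\end{prop}
\begin{proof}
The second assertion holds because the Zariski closure of a semi-simple monodromy group is reductive, and a connected solvable reductive group is a torus.

Let $\rho$ be irreducible with virtually abelian image. By Clifford theory, it is induced from a representation $\rho'$ of a subgroup of finite index, such that $\rho'$ has finite projective image. After a twist by a character in the identity component of the character group, $\rho'$ has torsion determinant, and hence finite image. So every point of $Z$ lies in the image of a morphism
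\[ \pi:T=\prod_iT_i\to M_B(X,r),\qquad(\chi_i)\mapsto\bigoplus_ip_{i*}(\mathbb U_i\otimes\chi_i). \]
Here $p_i:X_i\to X$ is a connected finite \'etale cover, $\mathbb U_i$ is a local system with finite monodromy, and $T_i$ is the identity component of $M_B(X_i,1)$. The same formula defines a morphism on the Higgs side, where $T_i={\rm Pic}^0(X_i)\times H^0(X_i,\Omega^1)$.

We have $h\circ\pi=q\circ{\rm pr}$, where ${\rm pr}$ is the projection to $\bigoplus_iH^0(X_i,\Omega^1)$. On a Galois cover dominating all $X_i$, the roots of the polynomial $q((\theta_i))$ are the conjugates of the $\theta_i$. So $q$ is weighted homogeneous with $q^{-1}(0)=\{0\}$, and thus finite. Hence $\pi$ is proper. Being affine on the Betti side, it has finite fibres, so it is finite on both sides. There are only countably many such maps, and their images are closed and irreducible. It follows that $Z=\pi(T)$ for one of them.

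For the filtration $P$ defined by $h\circ\pi$, all non-zero classes in $H^k(T)$ have perversity $k$ and weight $2k$. As $T$ is smooth and $\pi$ is finite, $\pi_*\Q_T$ is the intersection complex of a local system on a dense open subset of $Z$. This local system has $\Q$ as a direct summand, so $IC_Z$ is a direct summand of $\pi_*\Q_T$. It is the subsheaf of those sections which are constant on the fibres of $\pi$ over a dense subset. This description is the same for the two algebraic structures. The resulting injection $IH^*(Z)\to H^*(T)$ is strict for $W$, as it is a morphism of mixed Hodge structures. It is strict for $P$, as $Rh_*IC_Z$ is a direct summand of $R(h\pi)_*\Q_T$. So $P=W$ on $H^*(T)$ implies $P=W$ on $IH^*(Z)$.
\end{proof}

\end{document}
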